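\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\cC{\mathcal C}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{The Long-Time Average of Noncoercive Nonconvex Hamilton--Jacobi Equations in Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider zero-sum differential games on the torus whose dynamics does not depend on the position, and more generally the equations $\lambda v+H(Dv)=\ell(x)$ with $H$ neither convex nor coercive. Cardaliaguet proved that in dimension two, under suitable conditions, $\lambda v$ converges as $\lambda\to0$, even in resonant cases where the limit is not constant. We prove convergence in dimension three whenever the homogeneous part of $H$ is real-analytic, with nonzero gradient, along its zero cone. No arithmetic condition is needed. In every dimension we prove convergence when the homogeneous part does not change sign on the rational subspaces tangent to that cone; this covers all nonsingular locally convex cones. The long-time average exists in the same cases and has the same limit.
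\end{abstract}

\section{Introduction}
\subsection{Basic concepts}
Two players move a point on $\TT^n=\RR^n/\ZZ^n$ according to $\dot x=a+b$. The minimizer chooses $a$ in a convex body $P$, the maximizer chooses $b$ in a convex body $Q$, and the running payoff is a continuous function $\ell(x)$. The discounted value $v_\lambda$ and the value $u(\cdot,t)$ of the game of length $t$ are the viscosity solutions \cite{BC97,ES84} of
\begin{align}
\lambda v_\lambda+H(Dv_\lambda)&=\ell(x), \label{disc}\\
u_t+H(Du)&=\ell(x),\qquad u(\cdot,0)=0, \label{evol}
\end{align}
where $H(p)=\max_{a\in P}(-a\cdot p)-\max_{b\in Q}b\cdot p$. The basic question is whether the game has a mean payoff value, that is, whether $\lambda v_\lambda$ and $u/t$ converge as $\lambda\to0$ and $t\to\infty$.

If $H$ is coercive, one player controls the position and the limit is a constant \cite{LPV87}. Constant limits are also known under partial controllability and under nonresonance conditions; see \cite{AB10,AL98,Bar07}. In general each player may be able to confine the point to a region of the torus. The limit then depends on $x$, and its existence is a separate problem.

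For one player, Quincampoix and Renault \cite{QR11} proved existence for nonexpansive dynamics. Cannarsa and Quincampoix \cite{CQ15} treated Hamiltonians that are monotone along rays; for homogeneous $H$, this means that $H$ has constant sign. For two players in general, values can oscillate even with finitely many states \cite{Vig13}.

The closest earlier work is that of Cardaliaguet \cite{Car10}, who studied \eqref{disc} for noncoercive nonconvex $H$ on $\TT^2$. He gave nonresonance conditions for a constant limit, and showed that a limit also exists in the resonant case. His results are confined to the plane, and we know of no published counterpart for $n\ge3$.

\subsection{Main result}
Throughout the paper we assume the following.
\begin{itemize}
\item[(A1)] $F:\RR^n\to\RR$ is Lipschitz, positively homogeneous of degree one, and $C^1$ near its \emph{zero cone} $Z=\{p\ne0\mid F(p)=0\}$.
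\item[(A2)] $H$ is Lipschitz, and $H(p)=F(p)+r(p/|p|)+o(1)$ as $|p|\to\infty$, where $r$ is continuous on the unit sphere.
\end{itemize}
In the game above, $H=F$. We say that $H$ \emph{has a limit value} if, for every $\ell\in C(\TT^n)$, the functions $\lambda v_\lambda$ and $u(\cdot,t)/t$ converge uniformly to a common limit.

\begin{theorem}\label{t-three}
Let $F$ be real-analytic near $Z$. If $n=3$ and $DF\neq0$ on $Z$, then $H$ has a limit value. For $n=2$ the condition on $DF$ is not needed.
\end{theorem}

In particular, the game on $\TT^3$ has a mean payoff value whenever $\partial(-P)$ and $\partial Q$ are analytic, positively curved, and nowhere tangent. The hypotheses on $H$ in \cite{Car10} are different from ours, and we do not claim to recover all of its planar results.

Theorem~\ref{t-three} follows from a criterion that holds in all dimensions. For $\nu\in Z$ put
$$
V(\nu)=\operatorname{span}_{\RR}\{k\in\ZZ^n\mid k\cdot DF(\nu)=0\}.
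$$
We call $\nu$ \emph{resonant} if $\nu\in V(\nu)$. A resonant zero $\nu$ is
\begin{itemize}
\item \emph{one-sided} if, in a neighborhood of $\nu$ in $V(\nu)$, either $F\ge0$ throughout or $F\le0$ throughout;
\item \emph{of finite order} if $V(\nu)$ is a plane, $F$ is $C^\infty$ near $\nu$, and the restriction of $F$ to $V(\nu)$ has a nonzero Taylor series at $\nu$.
\end{itemize}

\begin{theorem}\label{t-main}
$H$ has a limit value in each of the following cases:
\begin{itemize}
\item[(a)] $n$ is arbitrary and every resonant zero is one-sided;
\item[(b)] $n\le3$ and every resonant zero is one-sided or of finite order.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c-convex}
Let $n$ be arbitrary and $DF\ne0$ on $Z$. If near each point of $Z$ one of the sets $\{F\le0\}$, $\{F\ge0\}$ is convex, then $H$ has a limit value.
\end{corollary}

Some condition at the resonant zeros is needed, as the example in Section~\ref{s-ex} shows. We do not settle the problem for all analytic $F$. Our results leave open the sign-changing resonances in dimension $n\ge4$ and the sign-changing singular zeros in dimension three.

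\subsection{Main ideas of the proof}
We view $v_\lambda$ as a potential and compare two limit points $w,w'$ of $\lambda v_\lambda$. Suppose that $w>w'$ somewhere. We first show that the potentials leading to $w'$ develop unbounded gaps between the level sets of $w$. For finite games, the passage from a large gap in the potentials to regions that the players cannot be forced to leave appears in \cite{BEGM15}. Here the gaps need not have size $1/\lambda$. We therefore rescale each potential by a nonlinear increasing function, chosen so that the rescaled limit touches $w$ at every level in an interval.

Next we slide one function against the other. For a suitable small translation they touch along a set $\cC$ with a single nonzero slope $\nu$. The set $\cC$ is invariant under the flow of $DF(\nu)$. This forces $\nu$ to be resonant and lets us average $\ell$ along the flow, by the perturbed test function method of Evans \cite{Eva89}.

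The two potentials have very different slopes at $\cC$, so the usual comparison argument does not apply. If $\nu$ is one-sided, the averaged inequalities have a known sign on all of $\cC$, and we choose which of the two potentials is steeper. A similar use of the order of two discount factors is made by Sorin and Vigeral \cite{SV13}. In the remaining case we show that $\cC$ contains a flat torus of codimension one. We then test both potentials against explicit functions that blow up next to this torus and so work for all large slopes at once.

\section{Preliminaries}
\subsection{Viscosity solutions}
We write $w_\lambda=\lambda v_\lambda$, denote the supremum norm by $\|\cdot\|$, and denote the super- and subdifferential by $D^+$ and $D^-$. The comparison principle \cite{BC97} gives $\|w_\lambda\|\le\|\ell\|+|H(0)|$ and shows that $\ell\mapsto w_\lambda$ is nonexpansive. Hence it is enough to prove the convergence of $w_\lambda$ when $\ell$ is a trigonometric polynomial. Let $L$ be its Lipschitz constant. By translation invariance, every $w_\lambda$ is $L$-Lipschitz. Since $H-F$ is bounded, there is a constant $C$, independent of $\lambda$, such that
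\begin{equation}\label{bounded}
F(p)\le C\ \text{ for }p\in D^+v_\lambda(x),\qquad F(p)\ge-C\ \text{ for }p\in D^-v_\lambda(x).
\end{equation}

\begin{lemma}\label{l-comp}
Let $K\subseteq\TT^n$ be compact, and suppose that $v_\lambda-v_\mu$ attains its maximum over $K$ only at interior points. Then $w_\lambda(x)\le w_\mu(x)$ at some maximum point $x$.
\end{lemma}
\begin{proof}
Let $(x_\eps,y_\eps)$ maximize $v_\lambda(x)-v_\mu(y)-|x-y|^2/\eps$ on $K\times K$. Along a subsequence, both points tend to a maximum point of $v_\lambda-v_\mu$. The two viscosity inequalities involve the same slope, so $w_\lambda(x_\eps)-w_\mu(y_\eps)\le\ell(x_\eps)-\ell(y_\eps)$.
\end{proof}

We use $\Gamma$-convergence \cite{Dal93} in the following form. Every uniformly bounded sequence $U_j\in C(\TT^n)$ has a subsequence and a lower semicontinuous limit $U$ with two properties: $\liminf U_j(y_j)\ge U(y)$ whenever $y_j\to y$, and for each $y$ some sequence $y_j\to y$ satisfies $U_j(y_j)\to U(y)$. These properties persist when uniformly convergent continuous functions are added. They imply that minimizers accumulate at minimizers, with convergence of the values. Viscosity supersolutions are stable under this convergence.

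\subsection{Discounted and long-time averages}
The next lemma is one direction of the uniform Tauberian theorem \cite{Khl16,Zil16}. We include the short argument for our class of Hamiltonians.

\begin{lemma}\label{l-taub}
If $w_\lambda\to w$ uniformly, then $u(\cdot,t)/t\to w$ uniformly.
\end{lemma}
\begin{proof}
Let $R=H-F$ and $\theta>1$. By (A2), the quantity
$$
\eps(\theta)=C(\theta-1)+\sup\{|R(\tau p)-R(p)|\ :\ p\in\RR^n,\ 1\le\tau\le\theta\}
$$
tends to $0$ as $\theta\to1$. We have $H(\tau p)=H(p)+(\tau-1)F(p)+R(\tau p)-R(p)$. So by \eqref{bounded}, the function $t\,w_{1/T}(x)$ satisfies the equation in \eqref{evol} up to an error $\eps(\theta)$ for $T\le t\le\theta T$. By comparison, the bounded function $E(T)=\|u(\cdot,T)/T-w\|$ satisfies
$$
E(\theta T)\le \theta^{-1}E(T)+(1-\theta^{-1})\eps(\theta)+o(1)\qquad(T\to\infty).
$$
Thus $\limsup E\le\eps(\theta)$. Let $\theta\to1$.
\end{proof}

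\subsection{Invariant sets}
We identify subsets of $\TT^n$ with their lifts to $\RR^n$. The following is a special case of Bony's invariance theorem \cite{Bon69}.

\begin{lemma}\label{l-bony}
Let $\cC\subseteq\TT^n$ be closed and $f\in\RR^n$. Suppose that $f\cdot(y-c)\ge0$ whenever $c$ is a point of $\cC$ nearest to $y$. Then $\cC$ is invariant under translation by the closure of $\RR f$ in $\TT^n$.
\end{lemma}
\begin{proof}
For $y_0\in\cC$, the Lipschitz function $s\mapsto\operatorname{dist}(y_0-sf,\cC)^2$ has nonpositive upper right derivative. Hence it vanishes for all $s\ge0$. A half-line and the line containing it have the same closure in $\TT^n$.
\end{proof}

If $T$ is a subtorus, we write $T^\perp$ for the orthogonal complement of its tangent space. A small \emph{tube} around a coset $y+T$ consists of the points $y+\tau+h$ with $\tau\in T$, $h\in T^\perp$ and $|h|\le\delta$. For small $\delta$ this representation is unique. By Kronecker's theorem, if $T$ is the closure of $\RR\,DF(\nu)$, then $T^\perp=V(\nu)$.

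\section{Potential gaps and contact sets}\label{s-contact}
In this section and the next we suppose that $w_\lambda$ does not converge. Then there are sequences $\lambda_j,\mu_j\to0$ with uniform limits $w_{\lambda_j}\to w$ and $w_{\mu_j}\to w'$, and a point $x_0$ with $w(x_0)>w'(x_0)$. Fix numbers
$$
t_*=w'(x_0)<t_1<t_2<w(x_0).
$$
We pass to subsequences without changing notation.

\subsection{Rescaling the potentials}
For $t\in[t_1,t_2]$ let
$$
m_j(t)=\min\{v_{\mu_j}(x)\mid w(x)\ge t\}.
$$
This function is nondecreasing in $t$, and $m_j(t)\le v_{\mu_j}(x_0)$.

\begin{lemma}\label{l-gap}
If $t_1\le s<t\le t_2$, then $m_j(t)-m_j(s)\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $m_j(t)\le m_j(s)+M$ along a subsequence. Take a positive $\eta<\min\{(t-s)/3,\ t_1-t_*\}$. Fix $\lambda$ among the $\lambda_i$ so that $\|w_\lambda-w\|\le\eta$ and $(t-s)/(3\lambda)>M$. Let $K=\{w\ge s\}$, and let $y_j$ attain $m_j(t)$. Then
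$$
(v_\lambda-v_{\mu_j})(y_j)\ \ge\ \frac{t-\eta}{\lambda}-m_j(s)-M\ >\ \frac{s+\eta}{\lambda}-m_j(s).
$$
The right-hand side bounds $v_\lambda-v_{\mu_j}$ on $\partial K$. By Lemma~\ref{l-comp}, some maximum point $x_j\in K$ satisfies $s-\eta\le w_\lambda(x_j)\le w_{\mu_j}(x_j)$. On the other hand, maximality gives
$$
v_{\mu_j}(x_j)\le v_{\mu_j}(y_j)+2\|v_\lambda\|\le v_{\mu_j}(x_0)+2\|v_\lambda\|.
$$
Multiplying by $\mu_j$ we get $\limsup w_{\mu_j}(x_j)\le t_*<s-\eta$, a contradiction.
\end{proof}

By Lemma~\ref{l-gap}, we can divide $[t_1,t_2]$ into $N_j\to\infty$ equal intervals so that $m_j$ increases by at least $1$ on each of them. Consider the piecewise linear function that maps $m_j(s)$ to $s$ at each division point $s$ and is constant outside $[m_j(t_1),m_j(t_2)]$. Its slope is at most $(t_2-t_1)/N_j$. Mollifying it on the unit scale and adding $j^{-1}\arctan$, we obtain smooth functions $\beta_j:\RR\to\RR$ such that
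\begin{equation}\label{beta}
\beta_j'>0,\qquad \|\beta_j'\|\to0,\qquad \sup_{t_1\le t\le t_2}|\beta_j(m_j(t))-t|\to0,
\end{equation}
and whose ranges lie within $o(1)$ of $[t_1,t_2]$.

Put $U_j=\beta_j(v_{\mu_j})$, and let $U$ be the $\Gamma$-limit of a subsequence. If $\limsup U_j(y_j)<t_2$, then eventually $v_{\mu_j}(y_j)<m_j(t_2)\le v_{\mu_j}(x_0)$. Thus
\begin{equation}\label{low}
\limsup U_j(y_j)<t_2\quad\Longrightarrow\quad\limsup w_{\mu_j}(y_j)\le t_* .
\end{equation}

A function on $\TT^n$ has at most countably many local maximum values. Choose $t_0\in(t_1,t_2)$ that is not a local maximum value of $w$, and set
$$
\phi(t)=t_2-(t_2-t_0)\exp\Big(-\frac{t-t_0}{t_2-t_0}\Big),\qquad W=\phi(w).
$$
Then $\phi'>0$, $\phi(t_0)=t_0$, and $\phi(t)<\min\{t,t_2\}$ for $t\ne t_0$. By \eqref{bounded}, \eqref{beta}, the homogeneity of $F$ and stability, we have
\begin{equation}\label{limit}
F(DW)\le0\le F(DU)
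\end{equation}
in the viscosity sense.

\subsection{The contact set}
\begin{lemma}\label{l-contact}
There are a vector $z$ with $L|z|<t_1-t_*$, a function $\Theta\in C^1(\TT^n)$ with $\nu:=D\Theta(z)\ne0$, and a nonempty compact set $\cC$ such that:
\begin{itemize}
\item[(i)] $W(x)-U(y)\le\Theta(x-y)$ for all $x,y$, with equality if and only if $y\in\cC$ and $x=y+z$;
\item[(ii)] $w(y+z)>t_1$ and $U(y)<t_2$ for all $y\in\cC$.
\end{itemize}
Moreover, $F(\nu)=0$.
\end{lemma}
\begin{proof}
The definition of $m_j$, \eqref{beta}, and the bound $U\ge t_1$ give $U\ge\min\{w,t_2\}$. A limit point $y^0$ of points attaining $m_j(t_0)$ satisfies $U(y^0)\le t_0\le w(y^0)$. Hence $U(y^0)=w(y^0)=t_0$. Define
$$
\Phi(z)=\max_y\,[W(y+z)-U(y)].
$$
This function is Lipschitz because $W$ is. We have $\Phi(0)=0$, and the maximizers for $z=0$ are exactly the points where $w=U=t_0$. Consequently, for small $z$, every maximizer $y$ has $w(y+z)$ and $U(y)$ close to $t_0$, and (ii) holds.

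Since $y^0$ is not a local maximum point of $w$, there are arbitrarily small $z$ with $\Phi(z)>0$. So $\Phi$ is not constant near $0$. By Rademacher's theorem there are arbitrarily small $z$ at which $\Phi$ is differentiable with nonzero gradient. Fix such a $z$, let $\cC$ be the set of its maximizers, and take $\Theta\in C^1$ with $\Theta\ge\Phi$ and equality only at $z$. This gives (i).

For $y\in\cC$, (i) shows that $\nu$ belongs to both $D^+W(y+z)$ and $D^-U(y)$. Hence $F(\nu)=0$ by \eqref{limit}.
\end{proof}

We record two consequences of (i). For $y\in\cC$ and all $h$,
\begin{equation}\label{touch}
\begin{aligned}
W(y+z+h)&\le W(y+z)+\Theta(z+h)-\Theta(z),\\
U(y+h)&\ge U(y)+\Theta(z)-\Theta(z-h).
\end{aligned}
\end{equation}

\begin{lemma}\label{l-pert}
Let $T'$ be a subtorus, possibly trivial, that leaves $\cC$ invariant.
\begin{itemize}
\item[(i)] $\nu\in T'^\perp$, and $W(\cdot+z)$ and $U$ are constant on each coset of $T'$ in $\cC$.
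\item[(ii)] Let $c$ be a point of $\cC$ nearest to $y$. Along a sequence $\eta\downarrow0$ there are vectors $p_\eta\to\nu$ and $q_\eta\to y-c$, with $q_\eta\in T'^\perp$, such that
$$
F(p_\eta)\le0\le F(p_\eta+\eta q_\eta).
$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $f$ be tangent to $T'$ and $y\in\cC$. By \eqref{touch}, the Lipschitz function $s\mapsto W(y+z+sf)$ has derivative $\nu\cdot f$ almost everywhere. It is bounded, so $\nu\cdot f=0$ and the function is constant. Finally, $U=W(\cdot+z)-\Theta(z)$ on $\cC$.

(ii) By invariance, $y-c\in T'^\perp$. On a small tube $N$ around $c+T'$ define
$$
\xi(c+\tau+h)=-\tfrac12|c+h-y|^2-\tfrac12|h|^2 .
$$
The maximum of $\xi$ over $\cC\cap N$ is attained exactly on $c+T'$. Let $(x_\eta,y_\eta)$ maximize
$$
W(x)-U(y')-\Theta(x-y')+\eta\,\xi(y')
$$
over $(x,y')\in\TT^n\times N$. Comparison with $(c+z,c)$ and Lemma~\ref{l-contact}(i) show that $x_\eta-y_\eta\to z$ and that $y_\eta$ approaches $c+T'$. Put $p_\eta=D\Theta(x_\eta-y_\eta)$ and $q_\eta=D\xi(y_\eta)$. Then $p_\eta\in D^+W(x_\eta)$ and $p_\eta+\eta q_\eta\in D^-U(y_\eta)$, and \eqref{limit} applies.
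\end{proof}

From now on, $\omega=DF(\nu)$, $T$ is the closure of $\RR\omega$ in $\TT^n$, and $V=T^\perp=V(\nu)$.

\begin{lemma}\label{l-res}
The set $\cC$ is invariant under $T$, and $\nu$ is resonant.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l-pert}(ii) with trivial $T'$. Since $F$ is $C^1$ near $\nu$,
$$
0\le\frac{F(p_\eta+\eta q_\eta)-F(p_\eta)}{\eta}\longrightarrow\omega\cdot(y-c).
$$
Lemma~\ref{l-bony} gives the invariance, and Lemma~\ref{l-pert}(i) gives $\nu\in V$.
\end{proof}

\subsection{Averaging along the contact set}
Let $r_0=r(\nu/|\nu|)$, and let $\bar\ell$ be the average of $\ell-r_0$ over translations by $T$. The function $\bar\ell$ is $L$-Lipschitz and $T$-invariant. It consists of the Fourier modes $k$ of $\ell-r_0$ with $k\cdot\omega=0$. Dividing the other modes by $2\pi i\,k\cdot\omega$ gives a trigonometric polynomial $\chi$ with
$$
\omega\cdot D\chi=\ell-r_0-\bar\ell .
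$$
Suppose that $\sigma\downarrow0$ and that $p$ tends to a positive multiple of $\nu$. We have $F(p/\sigma+D\chi)=F(p+\sigma D\chi)/\sigma$. So (A1), (A2) and the mean value theorem give, uniformly in $x$,
\begin{equation}\label{expand}
H\big(p/\sigma+D\chi(x)\big)=F(p)/\sigma+\ell(x)-\bar\ell(x)+o(1).
\end{equation}

For $y\in\cC$ define
$$
A(y)=\bar\ell(y+z)-w(y+z),\qquad B(y)=\bar\ell(y)-t_* .
$$
Both are constant on the cosets of $T$ in $\cC$. By Lemma~\ref{l-contact},
\begin{equation}\label{AB}
B(y)-A(y)>t_1-t_*-L|z|>0 .
\end{equation}

Let $\kappa_j=\lambda_{i(j)}$, where $i(j)\to\infty$ is arbitrary for now, and set
$$
\widetilde W_j=\phi(w_{\kappa_j}-\kappa_j\chi),\qquad \widetilde U_j=\beta_j(v_{\mu_j}-\chi).
$$
Then $\widetilde W_j\to W$ uniformly. By \eqref{beta}, $\|\widetilde U_j-U_j\|\to0$, so $\widetilde U_j$ $\Gamma$-converges to $U$. The positive functions
$$
\sigma_j=\kappa_j\,\phi'(w_{\kappa_j}-\kappa_j\chi),\qquad \sigma_j'=\beta_j'(v_{\mu_j}-\chi)
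$$
tend to $0$ uniformly.

\begin{lemma}\label{l-avg}
Let $y\in\cC$ and $p_j\to\nu$.
\begin{itemize}
\item[(i)] If $x_j\to y+z$ and $p_j\in D^+\widetilde W_j(x_j)$, then $\limsup F(p_j)/\sigma_j(x_j)\le A(y)$.
\item[(ii)] If $y_j\to y$, $\widetilde U_j(y_j)\to U(y)$ and $p_j\in D^-\widetilde U_j(y_j)$, then $\liminf F(p_j)/\sigma'_j(y_j)\ge B(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), the vector $p_j/\sigma_j(x_j)+D\chi(x_j)$ lies in $D^+v_{\kappa_j}(x_j)$. Insert it in \eqref{disc} and use \eqref{expand}. In (ii), the vector $p_j/\sigma'_j(y_j)+D\chi(y_j)$ lies in $D^-v_{\mu_j}(y_j)$. Argue in the same way, noting that $\limsup w_{\mu_j}(y_j)\le t_*$ by \eqref{low} and Lemma~\ref{l-contact}(ii).
\end{proof}

\section{Excluding the contact}\label{s-exclude}
\subsection{One-sided zeros}
\begin{lemma}\label{l-sign}
If $F\ge0$ near $\nu$ in $V$, then $A\ge0$ on $\cC$. If $F\le0$ near $\nu$ in $V$, then $B\le0$ on $\cC$.
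\end{lemma}
\begin{proof}
Let $y\in\cC$, and suppose that $F\ge0$ near $\nu$ in $V$. On a small tube around $y+z+T$ put
$$
\Xi(y+z+\tau+h)=\Theta(z+h)+|h|^2 .
$$
By \eqref{touch} and Lemmas~\ref{l-pert}(i) and~\ref{l-res}, $W-\Xi$ attains its maximum exactly on the central coset. Hence $\widetilde W_j-\Xi$ has interior maximum points $x_j$ approaching that coset. The slopes $p_j=D\Xi(x_j)$ lie in $V$ and tend to $\nu$, because $\nu\in V$. So $F(p_j)\ge0$ for large $j$, and Lemma~\ref{l-avg}(i) gives $A(y)\ge0$.

In the other case use $\Xi(y+\tau+h)=-\Theta(z-h)-|h|^2$ on a tube around $y+T$. Now $U-\Xi$ attains its minimum exactly on the central coset. By $\Gamma$-convergence, $\widetilde U_j-\Xi$ has interior minimum points $y_j$ approaching it, with $\widetilde U_j(y_j)\to U(y)$. The slopes again lie in $V$ and tend to $\nu$, and Lemma~\ref{l-avg}(ii) gives $B(y)\le0$.
\end{proof}

\begin{lemma}\label{l-one}
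The zero $\nu$ is not one-sided.
\end{lemma}
\begin{proof}
Let $(x_j,y_j)$ maximize $\widetilde W_j(x)-\widetilde U_j(y)-\Theta(x-y)$. Along a subsequence, $(x_j,y_j)\to(y+z,y)$ with $y\in\cC$, and $\widetilde U_j(y_j)\to U(y)$. Both parts of Lemma~\ref{l-avg} apply with the same slope $p_j=D\Theta(x_j-y_j)$. In view of \eqref{AB}, we reach a contradiction if
\begin{equation}\label{order}
F(p_j)/\sigma_j(x_j)\ \ge\ F(p_j)/\sigma_j'(y_j)\qquad\text{for large }j.
\end{equation}
The objects $\cC,\nu,A,B$ do not depend on the sequence $i(j)$, so we may still choose it. If $\nu$ is one-sided, Lemma~\ref{l-sign} leaves two cases.

Suppose that $A\ge0$ on $\cC$. Let $i(j)$ grow so fast that $\max\sigma_j\le\min\sigma_j'$; this is possible because $\min\sigma'_j>0$. By \eqref{AB}, $B(y)>0$. Thus $F(p_j)>0$ for large $j$, and \eqref{order} holds.

Suppose that $B\le0$ on $\cC$. Let $i(j)$ grow so slowly that $\min\sigma_j\ge\max\sigma_j'$ for large $j$; this is possible because $\|\beta_j'\|\to0$ and $\phi'$ is bounded below on bounded sets. By \eqref{AB}, $A(y)<0$. Thus $F(p_j)<0$ for large $j$, and \eqref{order} holds again.
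\end{proof}

\subsection{Zeros of finite order}
In this subsection $n\le3$, and $\nu$ is of finite order but not one-sided. Since $V$ is a plane, either $n=2$ and $\omega=0$, or $n=3$, $\omega\neq0$ and $V=\omega^\perp$. Let $\hat\nu=\nu/|\nu|$, and complete it to an orthonormal basis $\hat\nu,e$ of $V$. As $F$ changes sign near $\nu$ in $V$ and $\omega\cdot e=0$, we can choose the sign of $e$ so that
\begin{equation}\label{odd}
F(\hat\nu+se)=\alpha s^d+O(s^{d+1}),\qquad \alpha>0,\quad d\ge3\text{ odd}.
\end{equation}

\begin{lemma}\label{l-flat}
The hyperplane $\nu^\perp$ projects onto a subtorus $T'$ of codimension one, and $\cC$ is invariant under $T'$.
\end{lemma}
\begin{proof}
For $n=3$ write $p=p_0\hat\nu+p_1e+p_2\omega$. By the implicit function theorem and homogeneity, near $\nu$ the function $F$ is a smooth positive multiple of
$$
G(p)=p_2+p_0\,g(p_1/p_0)
$$
for a smooth function $g$. By \eqref{odd}, $g(s)=\alpha's^d+O(s^{d+1})$ with $\alpha'>0$. For $n=2$ the same holds with the term $p_2$ omitted.

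Put $s=p_1/p_0$. The derivative of $G$ in a direction $q=q_0\hat\nu+q_1e\in V$ equals
$$
q_1g'(s)+q_0\big(g(s)-sg'(s)\big)=g'(s)\big(q_1+O(s)\,q_0\big),
$$
and $g'(s)>0$ for small $s\ne0$.

Let $c$ be a point of $\cC$ nearest to $y$, and take $p_\eta$ and $q_\eta\in V$ from Lemma~\ref{l-pert}(ii), applied to the subtorus $T$. Suppose that $e\cdot(y-c)<0$. For small $\eta$, the derivative of $G$ along the segment from $p_\eta$ to $p_\eta+\eta q_\eta$ is then negative, except at most at one point. So $G(p_\eta+\eta q_\eta)<G(p_\eta)\le0$, contrary to that lemma. Hence $e\cdot(y-c)\ge0$.

By Lemmas~\ref{l-bony} and~\ref{l-res}, $\cC$ is invariant under the closure $T'$ of $\RR e+\RR\omega=\nu^\perp$. By Lemma~\ref{l-pert}(i), $\nu$ is orthogonal to $T'$. So $T'$ has tangent space $\nu^\perp$.
\end{proof}

For any coset $\Sigma$ of $T'$, let $c(\Sigma)$ be the unique number with
$$
\int_\Sigma\big(\bar\ell-c(\Sigma)\big)^{1/d}=0,
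$$
where we take the real root. This number is monotone in $\bar\ell|_\Sigma$ and commutes with the addition of constants. Therefore
\begin{equation}\label{clip}
|c(\Sigma+z)-c(\Sigma)|\le L|z| .
\end{equation}
Near $\Sigma$, let $X$ be the signed distance to $\Sigma$, with $DX=\hat\nu$. Let $\rho$ be the coordinate on the circle $T'/T$, extended so that $D\rho=e$. On $\Sigma$, the function $\bar\ell$ depends on $\rho$ only.

\begin{lemma}\label{l-barrier}
For every $\eps>0$ and every small enough $\delta>0$ there are $C^1$ functions $\Omega^+$ on $\{-\delta\le X<\delta\}$ and $\Omega^-$ on $\{-\delta<X\le\delta\}$ such that
$$
|H(D\Omega^\pm)-\ell+c(\Sigma)|\le\eps .
$$
The function $\Omega^+$ is bounded below and tends to $+\infty$ as $X\to\delta$. The function $\Omega^-$ is bounded above and tends to $-\infty$ as $X\to-\delta$.
\end{lemma}
\begin{proof}
By the definition of $c(\Sigma)$, there is a periodic $C^1$ function $\Psi(\rho)$ with $\alpha(\Psi')^d=\bar\ell|_\Sigma-c(\Sigma)$. For $M>\|\Psi\|$ put
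$$
s=\frac{\delta\mp X}{M\pm\Psi},\qquad \Omega^\pm=\chi\pm\frac{M}{d-1}\,s^{1-d}.
$$
Differentiating, we get
$$
D\Omega^\pm=D\chi+\frac{M}{M\pm\Psi}\,s^{-d}\,(\hat\nu+s\Psi'e).
$$
For fixed $M$, we have $s\to0$ uniformly as $\delta\to0$. Then \eqref{expand} and \eqref{odd} give
$$
H(D\Omega^\pm)=\frac{M}{M\pm\Psi}\big(\bar\ell|_\Sigma-c(\Sigma)\big)+\ell-\bar\ell+o(1),
$$
where $|\bar\ell-\bar\ell|_\Sigma|\le L\delta$. Choose $M$ large and then $\delta$ small.
\end{proof}

\begin{lemma}\label{l-cell}
Let $y\in\cC$ and $\Sigma=y+T'$. Then $w(y+z)\le c(\Sigma+z)$ and $c(\Sigma)\le t_*$.
\end{lemma}
\begin{proof}
We have $\Sigma\subseteq\cC$, and $W(\cdot+z)$ and $U$ are constant on $\Sigma$. Fix $\eps>0$ and a small $\delta$.

First work near $\Sigma+z$. By \eqref{touch}, $W\le W(y+z)-|\nu|\delta/2$ on $\{X=-\delta\}$. Hence
$$
v_{\lambda_j}(y+z)-\max_{X=-\delta}v_{\lambda_j}\to\infty .
$$
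For large $j$, the function $v_{\lambda_j}-\Omega^+$ therefore attains its maximum at an interior point $x_j$ of the slab. Since $\Omega^+$ is bounded below, $v_{\lambda_j}(x_j)\ge v_{\lambda_j}(y+z)-O(1)$, and so $\liminf w_{\lambda_j}(x_j)\ge w(y+z)$. The subsolution inequality and Lemma~\ref{l-barrier} give $w_{\lambda_j}(x_j)\le c(\Sigma+z)+\eps$.

Now work near $\Sigma$. By \eqref{touch}, $U\ge U(y)+|\nu|\delta/2$ on $\{X=\delta\}$. Choose $\bar y_j\to y$ with $U_j(\bar y_j)\to U(y)$. By $\Gamma$-convergence,
$$
\liminf\Big(\min_{X=\delta}U_j-U_j(\bar y_j)\Big)>0 .
$$
Since $\|\beta_j'\|\to0$, it follows that $\min_{X=\delta}v_{\mu_j}-v_{\mu_j}(\bar y_j)\to\infty$. For large $j$, the function $v_{\mu_j}-\Omega^-$ thus attains its minimum at an interior point $y_j$, and $v_{\mu_j}(y_j)\le v_{\mu_j}(\bar y_j)+O(1)$. Hence $\limsup U_j(y_j)\le U(y)<t_2$, and \eqref{low} gives $\limsup w_{\mu_j}(y_j)\le t_*$. The supersolution inequality gives $w_{\mu_j}(y_j)\ge c(\Sigma)-\eps$.

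Letting $\eps\to0$ proves both claims.
\end{proof}

\subsection{Proofs of the main statements}
\begin{proof}[Proof of Theorem~\ref{t-main}]
Suppose that $w_\lambda$ does not converge for some trigonometric polynomial $\ell$. Section~\ref{s-contact} produces a resonant zero $\nu$, and Lemma~\ref{l-one} shows that it is not one-sided. This is impossible in case (a). In case (b), $\nu$ is of finite order. Lemmas~\ref{l-contact} and~\ref{l-cell}, together with \eqref{clip}, then give
$$
t_1<w(y+z)\le c(\Sigma+z)\le c(\Sigma)+L|z|\le t_*+L|z|<t_1 ,
$$
a contradiction. So $w_\lambda$ converges uniformly for trigonometric polynomials, and hence for all continuous $\ell$. Lemma~\ref{l-taub} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-three}]
Let $\nu$ be a resonant zero. The hypotheses imply $\dim V(\nu)\le2$. If $V(\nu)$ is a line, $F$ vanishes on it near $\nu$. If it is a plane, the analytic restriction of $F$ either vanishes near $\nu$ or has a nonzero Taylor series there. So Theorem~\ref{t-main}(b) applies.
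\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-convex}]
Suppose that $\{F\le0\}$ is convex near $\nu\in Z$. It is supported there by the hyperplane $DF(\nu)^\perp$, which contains $\nu$ by Euler's identity. Hence $F\ge0$ near $\nu$ on this hyperplane, and in particular on $V(\nu)$. The other case is symmetric. So Theorem~\ref{t-main}(a) applies.
\end{proof}

\begin{remark}
If there are no resonant zeros, the limit is constant. Indeed, let $w$ be a nonconstant limit for a trigonometric polynomial $\ell$. Then $W=U=w$ satisfy \eqref{limit}, and $\Phi$ is not constant. The construction of $\Theta$ and $\cC$, followed by Lemmas~\ref{l-pert} and~\ref{l-res}, produces a resonant zero.
\end{remark}

\section{An example with a zero of infinite order}\label{s-ex}
For completeness, we check that analyticity cannot be replaced by smoothness in Theorem~\ref{t-three}. As in \cite{Vig13}, the mechanism is an oscillation across scales. Let $h(s)=e^{-1/s^2}\sin\log|s|$, with $h(0)=0$, and put
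$$
H(p)=F(p)=\theta p_3+|p|\,h(p_2/|p|),\qquad \ell(x)=5\sin2\pi x_1+\cos4\pi x_2 .
$$
The function $F$ is smooth away from $0$, and $\partial F/\partial p_3>0$ if $\theta$ is large. The resonant zero $(1,0,0)$ is neither one-sided nor of finite order.

Take $s_j=e^{-2\pi j-\pi/4}$ and $\lambda_j=e^{-50/s_j^2}$. Let
$$
Y_j(x)=\gamma\big(x_1+\psi_j(x_2)\big),\qquad \gamma(X)=5\sin2\pi X+\tfrac12-2\sin^22\pi X,
$$
where $\psi_j$ has mean zero and $\psi_j'=s_j\sin2\pi x_2$. Then
$$
F(DY_j)=|\gamma'|\,(1+\psi_j'^2)^{1/2}\,h(\zeta),\qquad \zeta=|\psi_j'|\,(1+\psi_j'^2)^{-1/2}\le s_j .
$$
We have $h(\zeta)\le0$ for $\zeta\ge s_j/10$, and $h(\zeta)\le e^{-100/s_j^2}$ for smaller $\zeta$. Hence $F(DY_j)/\lambda_j\le o(1)$ everywhere. Also,
$$
Y_j-\ell=\tfrac12-2\sin^22\pi x_1-\cos4\pi x_2+o(1).
$$
This is at most $-0.1+o(1)$ if $\sin^22\pi x_1\ge0.8$ or $\cos4\pi x_2\ge0.6$. At all other points, $|\gamma'|$ is bounded away from $0$ and $\zeta\ge0.4s_j$. There $h(\zeta)\le-0.7e^{-6.25/s_j^2}$, so $F(DY_j)/\lambda_j\to-\infty$.

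Thus $Y_j+F(DY_j)/\lambda_j\le\ell$ for large $j$, and comparison gives $\liminf w_{\lambda_j}(0)\ge\frac12$. Now take instead $s_j=e^{-2\pi j+3\pi/4}$, $\psi_j'=s_j\cos2\pi x_2$ and $\gamma(X)=5\sin2\pi X-\frac12+2\sin^22\pi X$. The same estimates with the signs reversed give a supersolution, and hence $\limsup w_{\lambda_j}(0)\le-\frac12$ along the new sequence $\lambda_j=e^{-50/s_j^2}$.

\begin{thebibliography}{BEGM15}

\bibitem[AB10]{AB10} O.~Alvarez and M.~Bardi. Ergodicity, stabilization, and singular perturbations for Bellman--Isaacs equations. \emph{Mem. Amer. Math. Soc.}, 204(960), 2010.

\bibitem[AL98]{AL98} M.~Arisawa and P.-L.~Lions. On ergodic stochastic control. \emph{Comm. Partial Differential Equations}, 23:2187--2217, 1998.

\bibitem[Bar07]{Bar07} G.~Barles. Some homogenization results for non-coercive Hamilton--Jacobi equations. \emph{Calc. Var. Partial Differential Equations}, 30:449--466, 2007.

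\bibitem[BC97]{BC97} M.~Bardi and I.~Capuzzo-Dolcetta. \emph{Optimal Control and Viscosity Solutions of Hamilton--Jacobi--Bellman Equations}. Birkh\"auser, 1997.

\bibitem[BEGM15]{BEGM15} E.~Boros, K.~Elbassioni, V.~Gurvich, and K.~Makino. A pseudo-polynomial algorithm for mean payoff stochastic games with perfect information and few random positions. arXiv preprint, 2015.

\bibitem[Bon69]{Bon69} J.-M.~Bony. Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier}, 19:277--304, 1969.

\bibitem[Car10]{Car10} P.~Cardaliaguet. Ergodicity of Hamilton--Jacobi equations with a noncoercive nonconvex Hamiltonian in $\RR^2/\ZZ^2$. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:837--856, 2010.

\bibitem[CQ15]{CQ15} P.~Cannarsa and M.~Quincampoix. Vanishing discount limit and nonexpansive optimal control and differential games. \emph{SIAM J. Control Optim.}, 53:1789--1814, 2015.

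\bibitem[Dal93]{Dal93} G.~Dal Maso. \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser, 1993.

\bibitem[ES84]{ES84} L.~C.~Evans and P.~E.~Souganidis. Differential games and representation formulas for solutions of Hamilton--Jacobi--Isaacs equations. \emph{Indiana Univ. Math. J.}, 33:773--797, 1984.

\bibitem[Eva89]{Eva89} L.~C.~Evans. The perturbed test function method for viscosity solutions of nonlinear PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 111:359--375, 1989.

\bibitem[Khl16]{Khl16} D.~Khlopin. Tauberian theorem for value functions. arXiv:1607.06067, 2016.

\bibitem[LPV87]{LPV87} P.-L.~Lions, G.~Papanicolaou, and S.~R.~S.~Varadhan. Homogenization of Hamilton--Jacobi equations. Manuscript, 1987.

\bibitem[QR11]{QR11} M.~Quincampoix and J.~Renault. On the existence of a limit value in some nonexpansive optimal control problems. \emph{SIAM J. Control Optim.}, 49:2118--2132, 2011.

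\bibitem[SV13]{SV13} S.~Sorin and G.~Vigeral. Existence of the limit value of two person zero-sum discounted repeated games via comparison theorems. \emph{J. Optim. Theory Appl.}, 157:564--576, 2013.

\bibitem[Vig13]{Vig13} G.~Vigeral. A zero-sum stochastic game with compact action sets and no asymptotic value. \emph{Dyn. Games Appl.}, 3:172--186, 2013.

\bibitem[Zil16]{Zil16} B.~Ziliotto. A Tauberian theorem for nonexpansive operators and applications to zero-sum stochastic games. \emph{Math. Oper. Res.}, 41:1522--1534, 2016.

\end{thebibliography}
\end{document}
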